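\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand*{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\DeclareMathOperator{\sign}{sgn}
\DeclareMathOperator{\Pf}{Pf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A short proof of the derivative relation for Pfaffians\\ divided by a Vandermonde determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given for the main theorem of Akemann, Angermann, Kieburg and Padellaro. This theorem evaluates mixed derivatives of any order of a bordered Pfaffian over a Vandermonde determinant, when the variables merge at several points. Such limits describe mixed moments of characteristic polynomials of random matrices. We show that the two sides of the formula come from one and the same contour integral, with two different weights. The comparison of these weights is the defining property of the Bell polynomials. No matrix is inverted, and no row or column reduction is needed. The argument covers the theorem in full generality and extends it to all antisymmetric holomorphic functions.
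\end{abstract}

\noindent
keywords: Pfaffians, Vandermonde determinant, confluent limits, Bell polynomials, characteristic polynomials

\section{Introduction}\label{intro}

Many exact results in random matrix theory have the form of a determinant or Pfaffian divided by a Vandermonde determinant. Averages of products of characteristic polynomials are a prominent example~\cite{BH,AV,AB}. Since the work of Keating and Snaith~\cite{KS} they serve as a model for the moments of the Riemann $\zeta$-function, and the moments of their derivatives have been studied with the same aim, see~\cite{CRS,KW,GMS} and references therein. To obtain the latter, one differentiates the ratio and then lets its arguments merge. In this limit both the numerator and the denominator vanish.

Akemann, Angermann, Kieburg and Padellaro~\cite[Theorem~2.2]{AAKP} evaluated this limit for an arbitrary analytic kernel, any number of limiting points and derivatives of any order. Their answer is a differential operator in auxiliary variables, applied to a Pfaffian of transformed kernels. Formulae of a different kind, in terms of Kostka numbers, were found in~\cite{AAKP} for one or two limiting points, and independently by Grover, Mezzadri and Simm~\cite{GMS} for determinants at one point. We know of no proof of the general theorem other than the original one.

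That proof~\cite[Section~4.1]{AAKP} represents the inverse of the Vandermonde matrix by integrals over a large circle and absorbs it into the Pfaffian. With a second family of contours this leads to a $2P$-fold integral, where $P$ is the number of variables. The derivatives are carried out with a separate lemma, and the integrals are moved back into the Pfaffian. Finally, the integrals over the large circle are shown to be monic polynomials, whose lower coefficients depend on the auxiliary variables and are removed by row and column operations.

Our observation is that the Vandermonde matrix need not be inverted. For an antisymmetric numerator, the monomials $\zeta^{P-\alpha}$ that appear in the final answer already produce the inverse Vandermonde determinant through their residues, see~\eqref{step1}. The large circles, the monic polynomials and the row and column operations therefore drop out, and the separate lemma reduces to the definition of the Bell polynomials. The Pfaffian structure enters only in the last step.

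The individual tools are known. Multiple contour integrals whose residues give sums over permutations appear in the work of Br\'ezin and Hikami~\cite{BH} and of Conrey, Farmer, Keating, Rubinstein and Snaith~\cite[Lemma~2.1]{CFKRS}, see also~\cite[Section~4]{ASW} for antisymmetric integrands. The closest method to ours is that of Conrey, Rubinstein and Snaith~\cite{CRS} for the circular unitary ensemble. They differentiate under such an integral and generate the resulting factors with an auxiliary variable. Keating and Wei~\cite{KW} extended this to higher derivatives, using Fa\`a di Bruno's formula and several auxiliary variables. Our last step is the multilinearity behind de Bruijn's identity~\cite{deBruijn}, which is used in~\cite{AAKP} as well. What we add is that these tools alone give the general theorem, in about one page.

After recalling the random matrix setting in Subsection~\ref{subsec:setup}, we state the theorem and two by-products of its proof in Section~\ref{sec:results}. Section~\ref{sec:example} contains an example. The proofs are in Section~\ref{sec:proofs} and use no result of~\cite{AAKP}. We conclude in Section~\ref{sec:summary}. Appendix~\ref{app:Bell} confirms that our differential operators are those of~\cite{AAKP}.

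\subsection{Motivation: mixed moments of characteristic polynomials}\label{subsec:setup}

Let $\Lambda_N$ be the characteristic polynomial of a non-Hermitian random matrix with symplectic symmetry and $N$ pairs of eigenvalues. For even $P$ one has~\cite{AB}
\begin{equation}\label{average}
\Big\langle\prod_{a=1}^P\Lambda_N(x_a)\Big\rangle
=c_{N,P}\,\frac{\Pf[\kappa(x_a,x_c)]_{a,c=1,\ldots,P}}{\Delta_P(\vec x)},
\qquad
\Delta_P(\vec x)=\prod_{1\leq a<b\leq P}(x_b-x_a).
\end{equation}
Here, $c_{N,P}$ is a constant and $\kappa$ is a kernel of skew-orthogonal polynomials. For odd $P$ the Pfaffian is bordered by one row and column. In the unitary class one finds a determinant over two Vandermonde determinants~\cite{AV}. A moment such as $\langle\Lambda_N(\chi)\Lambda_N''(\chi)\rangle$ is thus a derivative of such a ratio at coinciding arguments. Nothing from this subsection is needed in the proofs.

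\section{Main results: derivatives at merging points}\label{sec:results}

\subsection{Mixed derivatives of Pfaffians}

We follow the notation of~\cite{AAKP}. Let $\chi_1,\ldots,\chi_L\in\mathbb{C}$ be pairwise distinct. The pairwise distinct variables $\vec x=(x_1,\ldots,x_P)$ are split into $L$ groups $x_{l,1},\ldots,x_{l,P_l}$, with $P_1+\cdots+P_L=P$. The limit $\vec x\to\vec\chi$ means $x_{l,j}\to\chi_l$ for all $l$ and $j$. The variable $x_{l,j}$ is differentiated $n_{l,j}\geq0$ times. We fix a positive integer $d\geq\max n_{l,j}$ and denote by $m_{l,k}$ the number of indices $j$ with $n_{l,j}=k$.

The complete Bell polynomials $Y_n(s_1,\ldots,s_n)$~\cite{Bell} are defined by
\begin{equation}\label{Bell.rec}
Y_0=1,\qquad Y_{n+1}=\Big(s_1+\sum_{k=1}^{n}s_{k+1}\partial_{s_k}\Big)Y_n .
\end{equation}
For instance, $Y_1=s_1$ and $Y_2=s_1^2+s_2$. The recurrence is just the product and chain rule: for functions $g,s_1,s_2,\ldots$ of one variable,
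\begin{equation}\label{Bell.chain}
g'=s_1g\quad\text{and}\quad s_k'=s_{k+1}\ \ (k\geq1)
\qquad\Longrightarrow\qquad
g^{(n)}=g\,Y_n(s_1,\ldots,s_n).
\end{equation}
To each point $\chi_l$ we attach auxiliary variables $\vec u_l=(u_{l,1},\ldots,u_{l,d})$, collected in $\bu$. We put $D_{\vec u_l,k}=Y_k(\partial_{u_{l,1}},\ldots,\partial_{u_{l,k}})$ for $0\leq k\leq d$ and abbreviate
\begin{equation}\label{operators}
\partial_{\vec x}^{\bf n}=\prod_{l=1}^L\prod_{j=1}^{P_l}\partial_{x_{l,j}}^{n_{l,j}},
\qquad
D_{\bu}^{\bf m}=\prod_{l=1}^L\prod_{k=1}^{d}D_{\vec u_l,k}^{m_{l,k}}=\prod_{l=1}^L\prod_{j=1}^{P_l}D_{\vec u_l,n_{l,j}} .
\end{equation}

Let $\Omega$ be the union of the discs $|\zeta-\chi_l|<\varepsilon$, and let $\mathcal{C}$ be its counter-clockwise boundary. We always take $\varepsilon$ so small that the closed discs are disjoint, and that the given functions are holomorphic when each argument is near $\overline\Omega$. The integral transform of~\cite{AAKP} is
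\begin{equation}\label{transform}
[\mathcal{K}_{\vec\chi,\alpha}f](\bu)=\oint_{\mathcal C}\frac{\dif\zeta}{2\pi i}\,\zeta^{P-\alpha}\,w_{\bu}(\zeta)f(\zeta),
\quad
w_{\bu}(\zeta)=\prod_{l=1}^L\frac{1}{(\zeta-\chi_l)^{P_l}}\exp\Big[\sum_{k=1}^d\frac{(k-1)!\,u_{l,k}}{(\zeta-\chi_l)^k}\Big].
\end{equation}
A tensor product of two transforms acts on the two arguments of a function separately.

\begin{theorem}[Derivatives of bordered Pfaffians, {\cite[Theorem~2.2]{AAKP}}]\label{thm:main}
Let $P,Q\in\mathbb{N}_0$, with $P+Q$ positive and even, and let $C$ be an antisymmetric complex $Q\times Q$ matrix. Let $A(x,y)=-A(y,x)$ be holomorphic near the points $(\chi_l,\chi_{l'})$, and let $B_1,\ldots,B_Q$ be holomorphic near the points $\chi_l$. Then,
\begin{equation}\label{main}
\begin{split}
&\lim_{\vec x\to\vec\chi}\partial_{\vec x}^{\bf n}\,\frac{1}{\Delta_P(\vec x)}
\Pf\begin{bmatrix}A(x_a,x_c)&B_{b'}(x_a)\\-B_b(x_c)&C_{bb'}\end{bmatrix}_{\substack{a,c=1,\ldots,P\\b,b'=1,\ldots,Q}}\\
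&\quad=\lim_{\bu\to0}D_{\bu}^{\bf m}\,
\Pf\begin{bmatrix}[\mathcal{K}_{\vec\chi,\alpha}\otimes\mathcal{K}_{\vec\chi,\gamma}A](\bu,\bu)&[\mathcal{K}_{\vec\chi,\alpha}B_{b'}](\bu)\\-[\mathcal{K}_{\vec\chi,\gamma}B_b](\bu)&C_{bb'}\end{bmatrix}_{\substack{\alpha,\gamma=1,\ldots,P\\b,b'=1,\ldots,Q}}.
\end{split}
\end{equation}
\end{theorem}

The proof is given in Subsection~\ref{proof:main}.

\subsection{Antisymmetric functions and determinants}

For a function $G$ of $P$ variables and a continuous weight $w$ on $\mathcal C$ we define
\begin{equation}\label{I.def}
I_G[w]=\oint_{\mathcal{C}^P}G(\vec\zeta)\prod_{a=1}^P\zeta_a^{P-a}\,w(\zeta_a)\frac{\dif\zeta_a}{2\pi i}.
\end{equation}
This is the integral behind both sides of~\eqref{main}. The proof yields the following more general statement.

\begin{proposition}[Derivatives of antisymmetric functions]\label{prop:general}
If $G$ is antisymmetric and holomorphic near $\overline\Omega^P$, then
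\begin{equation}\label{general}
\lim_{\vec x\to\vec\chi}\partial_{\vec x}^{\bf n}\,\frac{G(\vec x)}{\Delta_P(\vec x)}=\lim_{\bu\to0}D_{\bu}^{\bf m}\,I_G[w_{\bu}].
\end{equation}
\end{proposition}

The determinantal formulae of~\cite[Corollary~2.3]{AAKP} follow in the same way.

\begin{corollary}[Derivatives of determinants]\label{cor:det}\
\begin{enumerate}
\item If $B_1,\ldots,B_P$ are holomorphic near the points $\chi_l$, then
\begin{equation}
\lim_{\vec x\to\vec\chi}\partial_{\vec x}^{\bf n}\,\frac{\det[B_b(x_a)]_{a,b=1}^P}{\Delta_P(\vec x)}
=\lim_{\bu\to0}D_{\bu}^{\bf m}\det\big[[\mathcal{K}_{\vec\chi,\alpha}B_b](\bu)\big]_{\alpha,b=1}^P .
\end{equation}
\item Let $\vec y\to\vec\xi$ be a second set of $P$ merging variables, with orders $\widetilde{\bf n}$, multiplicities $\widetilde{\bf m}$ and auxiliary variables $\bv$. If $B$ is holomorphic near the points $(\chi_l,\xi_{l'})$, then
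\begin{equation}
\lim_{\substack{\vec x\to\vec\chi\\ \vec y\to\vec\xi}}\partial_{\vec x}^{\bf n}\partial_{\vec y}^{\widetilde{\bf n}}\,\frac{\det[B(x_a,y_b)]_{a,b=1}^P}{\Delta_P(\vec x)\Delta_P(\vec y)}
=\lim_{\bu,\bv\to0}D_{\bu}^{\bf m}D_{\bv}^{\widetilde{\bf m}}\det\big[[\mathcal{K}_{\vec\chi,\alpha}\otimes\mathcal{K}_{\vec\xi,\gamma}B](\bu,\bv)\big]_{\alpha,\gamma=1}^P .
\end{equation}
\end{enumerate}
\end{corollary}

\section{Application to two characteristic polynomials}\label{sec:example}

The smallest non-trivial case illustrates the signs and normalisations in~\eqref{main}.

\begin{example}[Second order derivatives at the origin]
Take $P=d=2$, $Q=0$, $L=1$ and $\chi_1=0$. Write $A(x_1,x_2)=\sum_{r,t\geq0}a_{rt}x_1^rx_2^t$, with $a_{rt}=-a_{tr}$. Then,
\begin{equation}\label{ex.left}
\frac{A(x_1,x_2)}{x_2-x_1}=a_{01}+a_{02}(x_1+x_2)+a_{03}(x_1^2+x_1x_2+x_2^2)+a_{12}x_1x_2+\ldots
\end{equation}
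Let $h_r$ be the coefficient of $\zeta^{-r}$ in $\exp[u_1/\zeta+u_2/\zeta^2]$, with $h_{-1}=0$. The Pfaffian on the right-hand side of~\eqref{main} is
\begin{equation}\label{ex.right}
\sum_{r,t\geq0}a_{rt}h_rh_{t-1}=a_{01}+a_{02}u_1+a_{03}\Big(\frac{u_1^2}{2}+u_2\Big)+a_{12}\Big(\frac{u_1^2}{2}-u_2\Big)+\ldots
\end{equation}
At the origin, $\partial_{x_1}^2$ applied to~\eqref{ex.left} and $\partial_{u_1}^2+\partial_{u_2}$ applied to~\eqref{ex.right} both give $2a_{03}$. Likewise, $\partial_{x_1}\partial_{x_2}$ and $\partial_{u_1}^2$ both give $a_{03}+a_{12}$. For $A=c_{N,2}\kappa$, see~\eqref{average}, these numbers are the moments $\langle\Lambda_N(0)\Lambda_N''(0)\rangle$ and $\langle\Lambda_N'(0)^2\rangle$.
\end{example}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{proof:main}

For $P=0$ both sides equal $\Pf C$, so let $P\geq1$. Denote by $G(\vec x)$ the Pfaffian on the left-hand side of~\eqref{main}. It is holomorphic near $\overline\Omega^P$. It is also antisymmetric, because exchanging two variables exchanges two rows and the corresponding two columns.

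\medskip\noindent
\emph{Step 1: the ratio is a contour integral.}
Let $x_1,\ldots,x_P\in\Omega$ be pairwise distinct and put $p(\zeta)=\prod_{b=1}^P(\zeta-x_b)$. We evaluate $I_G[1/p]$ by residues. Each $\zeta_a$ is set equal to some $x_{\sigma(a)}$, and since $G$ is antisymmetric only permutations $\sigma$ contribute. Therefore,
\begin{equation}\label{step1}
I_G[1/p]=G(\vec x)\sum_{\sigma\in S_P}\sign(\sigma)\prod_{a=1}^P\frac{x_{\sigma(a)}^{P-a}}{p'(x_{\sigma(a)})}
=G(\vec x)\,\frac{\prod_{a<b}(x_a-x_b)}{\prod_{a\neq b}(x_b-x_a)}=\frac{G(\vec x)}{\Delta_P(\vec x)},
\end{equation}
where we used $\det[x_b^{P-a}]_{a,b=1}^P=\prod_{a<b}(x_a-x_b)$ and $p'(x_b)=\prod_{a:\,a\neq b}(x_b-x_a)$.

\medskip\noindent
\emph{Step 2: the two weights have matching derivatives.}
Fix $\vec\zeta\in\mathcal{C}^P$ and define, for $x\in\Omega$,
\begin{equation}
g(x)=\prod_{a=1}^P\frac{1}{\zeta_a-x},\qquad s_k(x)=\sum_{a=1}^P\frac{(k-1)!}{(\zeta_a-x)^k}.
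\end{equation}
Regrouping the factors gives
\begin{equation}\label{products}
\prod_{a=1}^P\frac{1}{p(\zeta_a)}=\prod_{l=1}^L\prod_{j=1}^{P_l}g(x_{l,j}),
\qquad
\prod_{a=1}^Pw_{\bu}(\zeta_a)=\prod_{l=1}^Lg(\chi_l)^{P_l}\exp\Big[\sum_{k=1}^du_{l,k}\,s_k(\chi_l)\Big].
\end{equation}
On the second product, $\partial_{u_{l,k}}$ acts as multiplication by $s_k(\chi_l)$. As $g'=s_1g$ and $s_k'=s_{k+1}$, Eq.~\eqref{Bell.chain} shows that $D_{\vec u_l,n}$ acts as multiplication by $g^{(n)}(\chi_l)/g(\chi_l)$, for $0\leq n\leq d$. Hence,
\begin{equation}\label{step2}
\lim_{\bu\to0}D_{\bu}^{\bf m}\prod_{a=1}^Pw_{\bu}(\zeta_a)
=\prod_{l=1}^L\prod_{j=1}^{P_l}g^{(n_{l,j})}(\chi_l)
=\lim_{\vec x\to\vec\chi}\partial_{\vec x}^{\bf n}\prod_{a=1}^P\frac{1}{p(\zeta_a)}.
\end{equation}
The products~\eqref{products} are jointly continuous and are holomorphic in $\vec x\in\Omega^P$ and in $\bu$, respectively. Since $\mathcal{C}^P$ is compact, derivatives and limits commute with the integral~\eqref{I.def}. Integrating~\eqref{step2} and using~\eqref{step1} we obtain~\eqref{general}.

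\medskip\noindent
\emph{Step 3: the integral is a Pfaffian.}
The Pfaffian $G(\vec\zeta)$ is a signed sum over the pairings of $\{1,\ldots,P+Q\}$, with one matrix entry for each pair. In every term, each variable $\zeta_a$ occurs in exactly one factor. The integral $I_G[w_{\bu}]$ of such a term therefore factorises. By~\eqref{transform}, it replaces
\begin{equation}
A(\zeta_a,\zeta_c)\ \text{ by }\ [\mathcal{K}_{\vec\chi,a}\otimes\mathcal{K}_{\vec\chi,c}A](\bu,\bu),
\qquad
B_b(\zeta_a)\ \text{ by }\ [\mathcal{K}_{\vec\chi,a}B_b](\bu),
\end{equation}
and leaves the entries of $C$ unchanged. Summing over the pairings shows that $I_G[w_{\bu}]$ is the Pfaffian on the right-hand side of~\eqref{main}. Thus~\eqref{general} is the claim.\qed

\subsection{Proof of Proposition~\ref{prop:general} and Corollary~\ref{cor:det}}

Steps 1 and 2 use only that $G$ is holomorphic and antisymmetric, so they prove the proposition. For the first part of the corollary take $G=\det[B_b(x_a)]$. For the second part take $G=\det[B(x_a,y_b)]$, which is antisymmetric in $\vec x$ and in $\vec y$. Applying~\eqref{step1} in each set of variables gives a $2P$-fold integral, and~\eqref{step2} holds for each set separately. In both cases every term of the Leibniz expansion contains each integration variable in exactly one factor, so Step 3 applies.\qed

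\section{Summary and open questions}\label{sec:summary}

We have proven the main theorem of~\cite{AAKP} by writing both of its sides through the integral~\eqref{I.def}. The proof also explains the auxiliary variables. For $\vec x\to\vec\chi$, the series of $-\log(1-z)$ shows that $1/p$ is exactly the weight $w_{\bu}$ with $d=\infty$ and
\begin{equation}
u_{l,k}=\frac{1}{k!}\sum_{j=1}^{P_l}(x_{l,j}-\chi_l)^k ,\qquad |x_{l,j}-\chi_l|<\varepsilon .
\end{equation}
By Steps 1 and 3, the transformed Pfaffian is then the original ratio, expressed in the power sums of each group of variables. For determinants and one limiting point, this is the Miwa parametrisation known from the theory of KP $\tau$-functions, see~\cite{KMMMZ} and~\cite[Section~4]{Morozov}.

We have not revisited the Kostka number formulae of~\cite{AAKP,GMS}, whose proofs are independent of Theorem~\ref{thm:main}. Neither have we treated ratios of characteristic polynomials, which are posed as an open problem in~\cite{AAKP}. It would be interesting to see whether~\eqref{I.def}, with a general rational weight in place of $1/p$, handles these as well.

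\appendix
\section{Agreement of the differential operators}\label{app:Bell}

In~\cite[Lemma~2.1]{AAKP} the operators $D_{\vec u,k}$ are introduced as polynomials in $\partial_{u_1},\ldots,\partial_{u_k}$. They are determined by $D_{\vec u,1}=\partial_{u_1}$ and
\begin{equation}\label{their.rec}
\lim_{\vec u\to0}D_{\vec u,k+1}=\lim_{\vec u\to0}D_{\vec u,k}\Big[\partial_{u_1}+\sum_{j=1}^{k}u_j\partial_{u_{j+1}}\Big].
\end{equation}
Their identification with the Bell polynomials in~\cite[Appendix~B]{AAKP} is credited there to J.~Scott. It can be seen directly. For a polynomial $Y(s_1,\ldots,s_k)$ and a smooth function $f$, the Leibniz rule gives
\begin{equation}
Y(\partial_{\vec u})(u_jf)\big|_{\vec u=0}=(\partial_{s_j}Y)(\partial_{\vec u})f\big|_{\vec u=0}.
\end{equation}
This turns~\eqref{their.rec} into~\eqref{Bell.rec}. Hence the operators in Theorem~\ref{thm:main} are those of~\cite{AAKP}.

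\end{document}
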